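# The sharp $\ell^p$ range for discrete maximal averages over simplices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyall, Magyar, Newman and Woolfitt proved that the maximal operator over the dilates of a non-degenerate $k$-simplex in $\mathbb Z^d$ is bounded on $\ell^2(\mathbb Z^{dk})$ when $d\ge 2k+3$. We prove that for $d\ge 2k+4$ it is bounded on $\ell^p$ if and only if $p>d/(d-2)$. For $d=2k+3$ we prove boundedness when $p>(k+4)/(k+2)$. We also determine the exact $\ell^p\times\ell^\infty\to\ell^p$ range of the bilinear triangle maximal operator in every dimension $d\ge7$.

## 1. Introduction

Let $k\ge2$ and $d\ge 2k+3$. Let $\Delta=\{0,v_1,\dots,v_k\}\subset\mathbb Z^d$ be a non-degenerate simplex with Gram matrix $T=(t_{ij})=(v_i\cdot v_j)$. We identify $(y_1,\dots,y_k)\in\mathbb Z^{dk}$ with the $d\times k$ matrix $Y$ having these columns. The copies of $\sqrt n\,\Delta$ based at the origin form the set
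$$S_n=\{Y\in\mathbb Z^{d\times k}:Y^tY=nT\}.$$
By Kitaoka [K], for all sufficiently large $n$,
$$|S_n|\asymp n^{k(d-k-1)/2}.\tag{1}$$
Taking suprema over the $n\ge1$ with $S_n\neq\emptyset$, define
$$\mathcal B_*f(x)=\sup_n\frac1{|S_n|}\Big|\sum_{Y\in S_n}f(x+Y)\Big|,\qquad x\in\mathbb Z^{dk},$$
$$\mathcal A_*(f_1,\dots,f_k)(x)=\sup_n\frac1{|S_n|}\Big|\sum_{Y\in S_n}f_1(x+y_1)\cdots f_k(x+y_k)\Big|,\qquad x\in\mathbb Z^{d}.$$

### Known results

The case $k=1$ is the discrete spherical maximal operator. Magyar, Stein and Wainger [MSW] proved that for $d\ge5$ it is bounded on $\ell^p$ exactly when $p>d/(d-2)$. For $k\ge2$ the following is known.

* Lyall, Magyar, Newman and Woolfitt [LMNW] proved that $\mathcal B_*$ is bounded on $\ell^2$ for $d\ge2k+3$. They deduced the $\ell^2\times\dots\times\ell^2\to\ell^2$ bound for $\mathcal A_*$. Variational estimates for these simplex averages are studied in [Sa]. We know of no earlier bound for $\mathcal B_*$ with $p<2$.
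* For equilateral triangles, Anderson, Kumchev and Palsson [AKP] proved that $\mathcal A_*$ maps $\ell^p\times\ell^\infty$ to $\ell^p$ when $d\ge9$ and $p>\max(\frac{32}{d+8},\frac{d+4}{d-2})$. They conjectured the range $d\ge7$, $p>d/(d-3)$.
* Cook, Lyall and Magyar [CLM] proved that $\mathcal A_*$ maps $\ell^p\times\ell^\infty\times\dots\times\ell^\infty$ to $\ell^p$ when $p>\frac m{m-1}\cdot\frac d{d-2}$ and $d\ge2m(k-1)+5$ for some integer $m\ge2$. They showed that this bound fails for $p\le d/(d-2)$. For $d\ge4k+3$ they also proved estimates with several finite exponents, not all of which are covered below.

### New results

Put
$$p_0=\frac d{d-2}\quad\text{if }d\ge2k+4,\qquad p_0=\frac{k+4}{k+2}\quad\text{if }d=2k+3.$$

**Theorem 1.** *The operator $\mathcal B_*$ is bounded on $\ell^p(\mathbb Z^{dk})$ for $p_0<p\le\infty$ and unbounded for $1\le p\le d/(d-2)$. In particular, for $d\ge2k+4$ it is bounded if and only if $p>d/(d-2)$.*

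**Theorem 2.** *Let $1\le p_1,\dots,p_k\le\infty$ and $1/r\le\sum_j1/p_j$. Suppose that $r>p_0$, or that $k=2$ and $r>d/(d-2)$. Then*
$$\|\mathcal A_*(f_1,\dots,f_k)\|_r\lesssim\prod_j\|f_j\|_{p_j}.$$

Since $p_0<2$, Theorem 1 improves [LMNW] in every dimension treated there. Theorem 2 gives the exact $\ell^p\times\ell^\infty\to\ell^p$ range for all non-degenerate triangles and all $d\ge7$. That range is strictly larger than the one conjectured in [AKP]. In the single dimension $d=2k+3$, we do not decide whether $\mathcal B_*$ is bounded for $d/(d-2)<p\le p_0$.

### Method

We use the circle method on symmetric matrices $X$, as in [K, M2, LMNW]. The general scheme of approximation and interpolation is that of [MSW] and Ionescu [I].

The new point is that $n$ interacts with only one frequency, $\alpha=\frac12\operatorname{tr}(XT)$. We may therefore integrate over the other frequencies *before* taking the supremum over the Fourier variable. A symmetry argument (Lemma 3) then shows that a denominator $q$ contributes $q^{1-d/2+\varepsilon}$, as it does for the sphere. Taking the supremum first would give only $q^{k-d/2+\varepsilon}$. We also replace the usual Gaussian by a weight supported on matrices of full rank, which controls the degenerate part of the minor arcs.

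## 2. Setup

Implied constants may depend on $d$, $T$, the exponents, and a small $\varepsilon>0$ that may change from line to line. We write $e(t)=e^{2\pi it}$, $\mathbb T=\mathbb R/\mathbb Z$, $X[y]=y^tXy$ and $\widehat K(\xi)=\sum_YK(Y)e(\xi\cdot Y)$. The mean of a periodic function is denoted by $\mathbb E$, the divisor function by $\tau$, and the sup-norm distance from $v$ to the integer lattice by $\|v\|$.

The *rows* $Y_1,\dots,Y_d$ of a $d\times k$ matrix $Y$ are regarded as vectors in $\mathbb R^k$. For a rational vector or matrix $\eta$, let $q(\eta)$ be its least common denominator. For a family of kernels $(K_n)$, let $\mathbf M_p(K_n)$ be the norm of $f\mapsto\sup_n|K_n*f|$ on $\ell^p$. Set
$$s=d/2,\qquad N=10dk,\qquad\kappa=\min\big(s-2,\;k(s-k-1)\big).$$
Then $s\ge k+\frac32$, and the exponent conjugate to $p_0$ is $2+\kappa$.

The letters $P$ and $A$ denote elements of $\{1,2,4,\dots\}$. Put
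$$\mathcal N_P=\{n:P^2/4<n\le P^2\},\qquad J=PT^{1/2}.$$
Whenever $n$ occurs, $P$ is the scale with $n\in\mathcal N_P$. Fix $c_0=\min(1,\lambda_{\min}(T)^{1/2})/16$.

### The weight

Let $\Sigma=\{x\in\mathbb R^{d\times k}:x^tx=tI\text{ for some }t\in[\frac14,1]\}$ and $r_0=1/(8\sqrt d)$. If $c\in\Sigma$ and $v$ is a unit vector, then $\sum_i(c_i\cdot v)^2\ge\frac14$. Hence
$$\text{every proper subspace of }\mathbb R^k\text{ is at distance at least }4r_0\text{ from some row }c_i.\tag2$$

Take a locally finite smooth partition of unity on $\mathbb R^k$ whose supports have diameter at most $r_0$. Form its $d$-fold tensor power, and let $w$ be the sum of the terms whose supports meet $\Sigma$. Then $w=1$ on $\Sigma$, and $w$ is a finite sum of products
$$\prod_{i=1}^dw_i(x_i),\qquad \operatorname{supp}w_i\subset\{|x_i-c_i|\le r_0\},\quad c\in\Sigma.\tag3$$
By (2), every matrix in the support of $w$ has rank $k$.

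Give the torus $\mathbb X=\mathrm{Sym}_k(\mathbb R)/2\,\mathrm{Sym}_k(\mathbb Z)$ the Haar measure $dX=(\det J)^{k+1}\prod_{i\le j}dx_{ij}$. Its total mass is $|\mathbb X|\asymp P^{k(k+1)}$. Define
$$\alpha(X)=\tfrac12\operatorname{tr}(XT)\in\mathbb T,\qquad K_n=|\mathbb X|(\det J)^{-d}\,\mathbf 1_{S_n},$$
$$\theta(X,\xi)=(\det J)^{-d}\sum_Yw(YJ^{-1})\,e\big(\tfrac12\operatorname{tr}(XY^tY)+\xi\cdot Y\big).$$
By (1), $K_n\asymp|S_n|^{-1}\mathbf 1_{S_n}$ whenever $S_n\ne\emptyset$. By orthogonality,
$$\widehat K_n(\xi)=\int_{\mathbb X}\theta(X,\xi)\,e(-n\alpha(X))\,dX.\tag4$$

### Expansion at rational matrices

Let $\mathcal R=\mathrm{Sym}_k(\mathbb Q)/2\,\mathrm{Sym}_k(\mathbb Z)\subset\mathbb X$. For $R\in\mathcal R$ put
$$\Lambda_R=\mathbb Z^k+R\mathbb Z^k,\qquad\delta(R)=[\Lambda_R:\mathbb Z^k].$$
If $R=C^{-1}D$ for a coprime symmetric pair $(C,D)$, then $\Lambda_R=C^{-1}\mathbb Z^k$ and $\delta(R)=|\det C|$. We use the classical estimate
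$$\#\{R\in\mathcal R:\delta(R)=m\}\lesssim m^{k+\varepsilon}.\tag5$$
It follows from the Dirichlet series majorant in [K, Lemma 1.4.9], which is recalled in the proof of [LMNW, Lemma 1].

For $B\in\mathrm{Sym}_k(\mathbb R)$ put $\langle B\rangle=(I+B^2)^{1/2}$ and $h(B)=\det\langle B\rangle$. In terms of the eigenvalues $b_i$, Lebesgue measure $dB$ has Jacobian $\prod_{i<j}|b_i-b_j|\lesssim h(B)^{k-1}$. So $h^{-\sigma}$ is integrable for $\sigma>k$.

Let $\Omega=\mathcal R\times\mathrm{Sym}_k(\mathbb R)$, with counting measure times $dB$. For $\omega=(R,B)$ put
$$H(\omega)=\delta(R)h(B),\qquad\pi(\omega)=R+J^{-1}BJ^{-1}\in\mathbb X.$$
The map $\pi$ preserves measure locally. Put $\alpha_\infty(B)=\operatorname{tr}B/(2P^2)\in\mathbb T$ and $\alpha(\omega)=\alpha(\pi(\omega))=\alpha(R)+\alpha_\infty(B)$. By (5),
$$\int_\Omega H^{-\sigma}<\infty\qquad(\sigma>k+1).\tag6$$
Both (5) and (6) hold for matrices of any size $k\ge1$.

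Poisson summation gives
$$\theta(\pi(\omega),\xi)=\sum_{\eta\in\mathbb Q^{d\times k}}\Theta(\omega;\xi,\eta),\qquad\Theta(\omega;\xi,\eta)=G(R,\eta)\,\mathcal I\big(B,(\xi-\eta)J\big),\tag7$$
where
$$G(R,\eta)=\mathbb E_Y\,e\big(\tfrac12\operatorname{tr}(RY^tY)+\eta\cdot Y\big),\qquad\mathcal I(B,\zeta)=\int w(x)\,e\big(\tfrac12\operatorname{tr}(Bx^tx)+\zeta\cdot x\big)\,dx.$$

For $v\in\mathbb R^k$ let $|v|_B=|\langle B\rangle^{-1}Jv|$, so that $|v|_0=|Jv|$. For $\xi\in\mathbb R^k$ and $\eta\in\mathbb Q^k$ let
$$\chi(\omega;\xi,\eta)=\mathbf 1[2\eta\in\Lambda_R]\,(1+|\xi-\eta|_B)^{-N}.$$
For $d\times k$ matrices, we let $\chi$ be the product of this expression over the rows, and we put $|v|_0=|vJ|$. The condition $2\eta\in\Lambda_R$ then means that every row of $2\eta$ lies in $\Lambda_R$. We claim that
$$|G(R,\eta)|\le\delta(R)^{-s}\,\mathbf 1[2\eta\in\Lambda_R],\qquad|\Theta|\lesssim H^{-s}\chi^2.\tag8$$

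By (3) it suffices to treat one row. A phase $\phi(y)=\frac12X[y]+\xi\cdot y$ satisfies
$$\phi(y)-\phi(u-y)=y\cdot(Xu+2\xi)-\phi(u).\tag9$$
So the squared modulus of a one-row Gauss sum is at most
$$\mathbb E_u\mathbf 1[Ru+2\eta\in\mathbb Z^k]=\delta(R)^{-1}\mathbf 1[2\eta\in\Lambda_R].$$
Likewise, the squared modulus of a one-row integral is
$$\lesssim\int_{|u|\le3}(1+|Bu+2\zeta|)^{-4N-2k}\,du\lesssim h(B)^{-1}\big(1+|\langle B\rangle^{-1}\zeta|\big)^{-4N}.$$
For the last step, use $|\langle B\rangle^{-1}\zeta|\le3+|Bu+2\zeta|$ and then diagonalize $B$. This proves (8).

## 3. Domination in a single frequency

Consider one of the spaces $\mathbb X$, $\Omega$, $\mathcal R$ with its map $\alpha$ to $\mathbb T$, or $\mathrm{Sym}_k(\mathbb R)$ with the map $\alpha_\infty$. Let $F(x,\xi)$ be a function of $x$ in this space and of a parameter $\xi$. Define $\|F\|_\star$ to be the infimum of $\mu(\mathbb T)$ over all positive measures $\mu$ such that
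$$\int|F(x,\xi)|\,g(\alpha(x))\,dx\le\int_{\mathbb T}g\,d\mu\qquad\text{for all }\xi\text{ and all Borel }g\ge0.$$
Thus a single measure $\mu$ must dominate the push-forwards of all the measures $|F(x,\xi)|\,dx$. This quantity has four properties.

* **(D1)** It is monotone in $|F|$ and countably subadditive. Also $\sup_\xi\int|F|\le\|F\|_\star\le\int\sup_\xi|F|$.
* **(D2)** If each $|F'(\cdot,\xi')|$ is bounded by a sum of at most $L$ of the functions $|F(\cdot,\xi)|$, then $\|F'\|_\star\le L\|F\|_\star$.
* **(D3)** On $\Omega$ we have $\|F_1(R,\xi)F_2(B,\xi')\|_\star\le\|F_1\|_\star\|F_2\|_\star$.
* **(D4)** The maximal operator associated with the multipliers $m_n(\xi)=\int F(x,\xi)e(-n\alpha(x))\,dx$ has $\ell^2$ norm at most $\|F\|_\star$.

The first two are immediate, and (D3) follows by convolving dominating measures.

For (D4) it suffices to consider finitely many $n$. Partition $\mathbb T$ into short arcs $I_j\ni\alpha_j$ and put $F_j(\xi)=\int_{\alpha(x)\in I_j}F(x,\xi)\,dx$. Then $|F_j|\le\mu(I_j)$. By Plancherel's theorem, the maximal operator of the multipliers $\sum_je(-n\alpha_j)F_j$ has norm at most $\mu(\mathbb T)$. These multipliers converge uniformly to $m_n$ as the arcs shrink.

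**Lemma 3.** *Let $k+1<\sigma\le d$. Let $(\xi,\eta)$ range over pairs of vectors, or pairs of $d\times k$ matrices, with $q(\eta)=q$ and $1+|\xi-\eta|_0\ge A/2$. Then*
$$\big\|\delta(R)^{-\sigma}\mathbf 1[2\eta\in\Lambda_R]\big\|_\star\lesssim q^{1-\sigma+\varepsilon},\tag{10}$$
$$\|H^{-\sigma}\chi\|_\star\lesssim(qA)^{1-\sigma+\varepsilon}.\tag{11}$$

*Proof.* If $\eta$ is a matrix, its rows generate a subgroup of $(\mathbb Q/\mathbb Z)^k$ of exponent $q$, and this subgroup contains an element of order $q$. So in (10) we may assume that $\eta$ is a vector. Then $2\eta$ has order $r=q/(q,2)$.

The group $\widehat{\mathbb Z}^\times$ acts by scalar multiplication on the torsion groups $\mathcal R$ and $\mathbb Q/\mathbb Z$. This action preserves $\Lambda_R$ and commutes with $\alpha$. Hence the push-forward in (10) gives equal mass to all points of $\mathbb Q/\mathbb Z$ of a given order $b$. The order of $\alpha(R)$ divides $2\delta(R)$, so the total mass of these points is at most
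$$\mu_b=\sum_{R:\ b\mid2\delta(R)}\delta(R)^{-\sigma}\,\mathbf 1[2\eta\in\Lambda_R].$$

The number $\mu_b$ does not depend on $\eta$. Indeed, $SL_k(\mathbb Z)$ is transitive on the elements of order $r$ in $(\mathbb Q/\mathbb Z)^k$, and $\Lambda_{URU^t}=U\Lambda_R$ for $U\in SL_k(\mathbb Z)$. Spreading $\mu_b$ evenly over the points of order $b$ therefore gives a dominating measure. Its mass is
$$\sum_b\mu_b=\sum_R\tau(2\delta(R))\,\delta(R)^{-\sigma}\,\mathbf 1[2\eta\in\Lambda_R].$$

Average this over the $\asymp r^k$ possible values of $2\eta$. Only those $R$ with $r\mid\delta(R)$ contribute. Write $\delta(R)=rm_1m_2$, where every prime factor of $m_1$ divides $r$ and $(m_2,r)=1$. Then $\Lambda_R/\mathbb Z^k$ has at most $rm_1$ elements of order $r$. By (5),
$$\sum_b\mu_b\lesssim r^{-k}\sum_{m_1,m_2}(rm_1m_2)^{k-\sigma+\varepsilon}\,rm_1.$$
Since $\sigma>k+1$, the sum over $m_2$ converges, and $\sum_{m_1}m_1^{k+1-\sigma+\varepsilon}\lesssim r^\varepsilon$. This proves (10).

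For (11), take $\zeta=J(\xi-\eta)$ in the vector case, and let $\zeta$ be the longest row of $(\xi-\eta)J$ in the matrix case. By (D3), it suffices to show that
$$F(B,\zeta)=h(B)^{-\sigma}\big(1+|\langle B\rangle^{-1}\zeta|\big)^{-N},\qquad 1+|\zeta|\gtrsim A,$$
satisfies $\|F\|_\star\lesssim A^{1-\sigma+\varepsilon}$. For bounded $A$ this follows from (D1). So suppose that $|\zeta|\ge A'$, where $A'\asymp A$.

Orthogonal conjugation preserves $dB$, $h$ and the trace. Hence the push-forward of $F(B,\zeta)\,dB$ depends only on $|\zeta|$, and it decreases as $|\zeta|$ increases. Its average over $A'/2\le|\zeta|\le A'$ is therefore a dominating measure. Substitute $\zeta=\langle B\rangle z$, and note that the operator norm of $\langle B\rangle$ is at most $h(B)$. With $\gamma=\sigma-k-1-\varepsilon>0$, the mass of this measure is
$$\lesssim A^{-k}\int h^{1-\sigma}\int_{|z|\ge A'/(2h)}(1+|z|)^{-N}\,dz\,dB\lesssim A^{-k-\gamma}\int h^{1-\sigma+\gamma}\,dB\lesssim A^{1-\sigma+\varepsilon}.\qquad\square$$

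Define $\operatorname{ht}(\xi,\eta)=q(\eta)(1+|\xi-\eta|_0)$. We will use repeatedly that there are $O(x)$ pairs $(q,A)$ with $qA\le x$.

**Lemma 4.** *Both for vectors and for $d\times k$ matrices, the function*
$$\Phi(\omega,\xi)=H(\omega)^{-s}\sup\{\chi(\omega;\xi,\eta):\operatorname{ht}(\xi,\eta)\ge c_0P/2\}$$
*satisfies $\|\Phi\|_\star\lesssim P^{-\kappa+\varepsilon}$.*

*Proof.* Sort the $\eta$ into classes defined by $q(\eta)=q$ and $A\le1+|\xi-\eta|_0<2A$. Only classes with $qA\gtrsim P$ occur.

In the vector case each class has $O((qA/P)^k)$ members. Put $\sigma=\max(s,k+2)+2\varepsilon$. Where $H\le P^k$, we use $H^{-s}\le P^{k(\sigma-s)}H^{-\sigma}$, together with (11) and (D2). Where $H>P^k$, we use $\chi\le1$ and (6). This gives
$$\begin{aligned}\|\Phi\|_\star&\lesssim P^{k(\sigma-s)}\sum_{qA\gtrsim P}(qA/P)^k(qA)^{1-\sigma+\varepsilon}+P^{k(k+1-s+\varepsilon)}\\&\lesssim P^{k(\sigma-s)+2-\sigma+\varepsilon}+P^{k(k+1-s+\varepsilon)}\lesssim P^{-\kappa+O(\varepsilon)}.\end{aligned}$$

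In the matrix case, the vector case handles all $\eta$ with $\operatorname{ht}(\xi_i,\eta_i)\ge c_0P/2$ for some $i$. The remaining $\eta$ satisfy $|\xi_i-\eta_i|\lesssim1/q(\eta_i)$ for every $i$. Since $q(\eta_i)$ divides $q$, each class contains $O(\tau(q)^d)$ of them. By (11), they contribute
$$\lesssim\sum_{qA\gtrsim P}\tau(q)^d(qA)^{1-s+\varepsilon}\lesssim P^{2-s+2\varepsilon}.\qquad\square$$

Call $\omega=(R,B)$ *good* if $|v|_B\ge2\cdot k!$ for every nonzero $v\in\Lambda_R$, and *bad* otherwise.

**Lemma 5.**

*(a) The map $\pi$ is injective on the good pairs.*

*(b) If $\omega$ is good, then $\sum_\eta\chi(\omega;\xi,\eta)\lesssim1$ for all $\xi$.*

*(c) $\int_{\rm bad}\tau(2\delta(R))\,H^{-s}\lesssim P^{-\kappa+\varepsilon}$.*

*Proof.* (a) The lattice dual to $\Lambda_R$ is $\{u\in\mathbb Z^k:Ru\in\mathbb Z^k\}$, and the dual norm is $|\langle B\rangle J^{-1}u|$. Mahler's inequality for successive minima states that $\lambda_1(\Lambda)\lambda_k(\Lambda^*)\le k!$ [C, Ch. VIII]. So for a good pair the dual lattice contains $k$ independent vectors $u$ with $|\langle B\rangle J^{-1}u|\le\frac12$.

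Suppose that two good pairs have the same image. Choose representatives with $R-R'=J^{-1}(B'-B)J^{-1}$. If $u,u'$ are short dual vectors for the two pairs, then $u^t(R-R')u'$ is an integer of modulus at most $\frac14+\frac14$. It therefore vanishes. Hence $R=R'$ and $B=B'$.

(b) Each row of $\eta$ ranges over $\frac12\Lambda_R$, which is $1$-separated in the Euclidean norm $|\cdot|_B$.

(c) A bad pair has a nonzero $\eta\in\Lambda_R$ with $|\eta|_B\lesssim1$. Moreover $\operatorname{ht}(0,\eta)\ge|Jq(\eta)\eta|\ge c_0P$. Thus $H^{-s}\lesssim\Phi(\omega,0)$ on the bad pairs, and Lemma 4 gives $\int_{\rm bad}H^{-s}\lesssim P^{-\kappa+\varepsilon}$. Finally, $\tau(2\delta(R))\lesssim H^\varepsilon$ and
$$\int_{\rm bad}H^{-s+\varepsilon}\le\Big(\int_{\rm bad}H^{-s}\Big)^{1-4\varepsilon}\Big(\int_\Omega H^{-s+1/4}\Big)^{4\varepsilon}.$$
The last integral is finite by (6). $\square$

## 4. The minor arcs

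Let $\mathfrak m\subset\mathbb X$ be the complement of the image of the good pairs.

**Proposition 6.** $\|\mathbf 1_{\mathfrak m}\theta\|_\star\lesssim P^{-\kappa+\varepsilon}$.

*Proof.* We may replace $w$ by one of the products (3). Then $\theta=\prod_i\vartheta_i$, where
$$\vartheta_i=(\det J)^{-1}\sum_{y\in\mathbb Z^k}w_i(J^{-1}y)\,e\big(\tfrac12X[y]+\xi_i\cdot y\big).$$

**Step 1: a lattice point bound.** We use the standard passage from theta sums to symplectic lattices; compare [BGHM]. Put
$$g_X(u,m)=\big(J^{-1}u,\,J(Xu-m)\big),\qquad L_X=g_X\mathbb Z^{2k},\qquad\rho(X)=P^{-k}\#\{z\in L_X:|z|\le r_0\}.$$
The standard symplectic form is integral and unimodular on $L_X$. Every unit ball contains $O(P^k\rho)$ points of $L_X$, as one sees by covering it with sets of diameter $r_0$.

For $z=(z',z'')$ put
$$a_i(z)=\mathbf 1[|z'-2c_i|\le2r_0]\,(1+|z''+2J\xi_i|)^{-N}.$$
Define $a_i^+$ in the same way with $3r_0$ in place of $2r_0$, and let
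$$Z_i(X,\xi)=P^{-k}\sum_{z\in L_X}a_i^+(z).$$
By (9) and Poisson summation in $y$,
$$|\vartheta_i|^2\lesssim P^{-k}\sum_{z\in L_X}a_i(z)^3\lesssim\rho\,\sup_{L_X}a_i^2.$$
Since $a_i(z)\lesssim a_i^+(z+z_1)$ whenever $|z_1|\le r_0$, we also have $\rho\sup_{L_X}a_i\lesssim Z_i$. Therefore
$$|\theta|\lesssim\rho^s,\qquad\text{and}\qquad|\theta|\lesssim\rho^{s-1}Z_i\quad\text{for every }i.\tag{12}$$

**Step 2: $L_X$ has a primitive Lagrangian sublattice of covolume $O((P^k\rho)^{-1})$.** Let $\lambda_1,\dots,\lambda_j$ be the successive minima of $L_X$ that are at most $r_0$. The standard lattice point bound gives $P^k\rho\lesssim(\lambda_1\cdots\lambda_j)^{-1}$. Vectors attaining these minima have integral symplectic products of modulus less than $1$. Hence they span an isotropic subspace $V$, and $\operatorname{covol}(L_X\cap V)\le\lambda_1\cdots\lambda_j$.

Suppose that $\dim V<k$, and let $V'\supset V$ be the symplectic complement of $V$. The isometry $(z',z'')\mapsto(z'',-z')$ maps $L_X$ to its dual and $V'$ to $V^\perp$. As $L_X$ has covolume $1$, it follows that $L_X\cap V'$ and $L_X\cap V$ have equal covolumes. Their quotient thus has covolume $1$, so by Minkowski's theorem it contains a nonzero vector of length $O(1)$. Adjoining this vector to $V$ preserves isotropy and multiplies the covolume by $O(1)$. Iterate until $\dim V=k$.

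**Step 3: computing the covolume.** The sublattice from Step 2 is $g_X(\mathcal L\cap\mathbb Z^{2k})$ for a rational Lagrangian subspace $\mathcal L$. Let $W$ be the projection of $\mathcal L$ to the first $k$ coordinates, and let $r=\dim W$. Let the columns of the $k\times r$ matrix $U$ be a basis of $W\cap\mathbb Z^k$. Then
$$\mathcal L=\{(Ux,m):U^tm=Rx\}\qquad\text{for some }R\in\mathrm{Sym}_r(\mathbb Q).$$
Let $t_W$ be the common covolume of $W\cap\mathbb Z^k$ and $W^\perp\cap\mathbb Z^k$. Write $J^{-1}U=OC$, where $O$ has orthonormal columns and $C$ is an $r\times r$ matrix. Then $|\det C|\asymp P^{-r}t_W$. Put
$$B=C^{-t}(U^tXU-R)C^{-1}.$$

The points with $x=0$ form the lattice $0\times J(W^\perp\cap\mathbb Z^k)$, which has covolume $\asymp P^{k-r}t_W$. Project orthogonally away from its span. In the orthonormal coordinates given by $O$, the point $g_X(Ux,m)$ becomes $(Cx,BCx)$. Since $U^t\mathbb Z^k=\mathbb Z^r$, the vector $x$ ranges over $\{x\in\mathbb Z^r:Rx\in\mathbb Z^r\}$, which has index $\delta(R)$. The projected lattice therefore has covolume $|\det C|\,\delta(R)h(B)$. By Step 2,
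$$\rho(X)\lesssim H_{W,R}(X)^{-1},\qquad\text{where}\quad H_{W,R}(X)=P^{2(k-r)}t_W^2\,\delta(R)\,h(B).\tag{13}$$
Empty determinants are taken to be $1$.

If $r=k$, take $U=O=I$. Then $\omega=(R,B)$ satisfies $\pi(\omega)=X$ and $H_{W,R}(X)=H(\omega)$. For $X\in\mathfrak m$ this pair must be bad.

If $r<k$, use (2) to choose $i(W)$ so that $c_{i(W)}$ is at distance at least $4r_0$ from $J^{-1}W$. Put
$$F_W(X)=\sum_{R\in\mathrm{Sym}_r(\mathbb Q)}H_{W,R}(X)^{1-s}.$$
By (12) and (13),
$$\mathbf 1_{\mathfrak m}(X)\,|\theta(X,\xi)|\lesssim\sum_{\substack{\omega\text{ bad}\\\pi(\omega)=X}}H(\omega)^{-s}+\sum_{\dim W<k}F_W(X)\,Z_{i(W)}(X,\xi).\tag{14}$$
The first sum has $\star$-norm $O(P^{-\kappa+\varepsilon})$, by (D1) and Lemma 5(c).

**Step 4: the proper subspaces.** Fix $W$ with $r<k$. Let $\mathbb X_W\subset\mathbb X$ be the subtorus that is the image of the linear space $\{U^tXU=0\}$. Let $\mathbb X_W'$ be the image of the subspace on which also $\operatorname{tr}(XT)=0$. The function $F_W$ is invariant under $\mathbb X_W$. Moreover $\alpha(\mathbb X_W)=\mathbb T$, because $\mathbb X_W$ contains all real multiples of $vv^t$ for $v\perp W$.

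By the choice of $i=i(W)$,
$$Z_i(X,\xi)\lesssim P^{-k}\sum_{\substack{u\in\mathbb Z^k\setminus W\\|u|\lesssim P}}\big(1+P\|Xu+2\xi_i\|\big)^{-N}.$$
For $u\notin W$, a symmetric form vanishing on $W\times W$ can have any prescribed value of $Xu$. So $X\mapsto Xu$ maps $\mathbb X_W$ onto $\mathbb T^k$, and it maps $\mathbb X'_W$ onto a subtorus of dimension at least $k-1$. Some $k-1$ coordinates of $Xu$ are therefore jointly uniformly distributed on each coset of $\mathbb X_W'$. Hence the mean of $Z_i$ on every such coset is $O(P^{1-k})$, uniformly in $\xi$.

Average first over $\mathbb X'_W$ and then over $\mathbb X_W$. For $g\ge0$ this gives
$$\int F_WZ_i\,g(\alpha)\,dX\lesssim P^{1-k}\int F_W\,g(\alpha)\,dX=P^{1-k}\int_{\mathbb X}F_W\cdot\int_{\mathbb T}g.$$
Thus $\|F_WZ_i\|_\star\lesssim P^{1-k}\int F_W$.

To compute this integral, push forward by the surjective homomorphism $X\mapsto U^tXU$ and unfold the sum over $R$. Since $s-1>r+1$, we may apply (6) to $r\times r$ matrices. We obtain
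$$\begin{aligned}\int F_W&\lesssim P^{k(k+1)}|\det C|^{r+1}\big(P^{2(k-r)}t_W^2\big)^{1-s}\\&\asymp P^{-(k-r)(d-k-r-3)}\,t_W^{\,r+3-d}\le P^{2k+2-d}\,t_W^{-k-1}.\end{aligned}$$
There are $O(x^k)$ rational subspaces with $t_W\le x$ [Sc], so the sum over $W$ converges. The second sum in (14) therefore has $\star$-norm $O(P^{k+3-d})$. This suffices, because $k+3-d\le2-s\le-\kappa$. $\square$

## 5. The approximation formula

Define
$$\mathfrak S_n(\eta)=\sum_{R\in\mathcal R}G(R,\eta)\,e(-n\alpha(R)),\qquad\mathfrak J_n(v)=\int\mathcal I(B,vJ)\,e(-n\alpha_\infty(B))\,dB.$$
Both converge absolutely, by the bounds of Section 2.

The map $x\mapsto x^tx$ is a submersion on the support of $w$. By Fourier inversion, $\mathfrak J_n(v)$ is therefore a constant multiple of the integral of $w(x)e(vJ\cdot x)$ against the Leray measure of the fibre $\{x^tx=(n/P^2)I\}$. This measure is $O(d)$-invariant, and $w=1$ on the fibre. So
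$$\mathfrak J_n(v)=C_n\int e(\sqrt n\,v\cdot y)\,d\mu_T(y),\qquad C_n\asymp1,\tag{15}$$
where $\mu_T$ is the invariant probability measure on $\{y\in\mathbb R^{d\times k}:y^ty=T\}$.

Fix a smooth function $\psi:\mathbb R^{d\times k}\to[0,1]$ that equals $1$ for $|\zeta|\le1$ and $0$ for $|\zeta|\ge2$. Put $\psi_1=\psi$, and $\psi_A(\zeta)=\psi(\zeta/A)-\psi(2\zeta/A)$ for $A\ge2$. If $qA\le c_0P$, define
$$\widehat{M_n^{q,A}}(\xi)=\sum_{q(\eta)=q}\mathfrak S_n(\eta)\,\psi_A\big((\xi-\eta)J\big)\,\mathfrak J_n(\xi-\eta).\tag{16}$$
Otherwise put $M_n^{q,A}=0$. By the choice of $c_0$, a nonzero term in (16) has $|\xi-\eta|\le1/(8q)$. In particular, there is at most one such term for each $\xi$. Let
$$E_n=K_n-\sum_{q,A}M_n^{q,A}.$$

**Proposition 7.** $\mathbf M_2(E_n:n\in\mathcal N_P)\lesssim P^{-\kappa+\varepsilon}$.

*Proof.* Put
$$\beta(\xi,\eta)=\sum_{A\le c_0P/q(\eta)}\psi_A\big((\xi-\eta)J\big).$$
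Then $0\le\beta\le1$, and $\beta=1$ when $\operatorname{ht}(\xi,\eta)\le c_0P/2$. By (4), (7) and Lemma 5(a),
$$\widehat E_n=\int_{\mathfrak m}\theta\,e(-n\alpha)+\int_{\rm good}\sum_\eta(1-\beta)\Theta\,e(-n\alpha)-\int_{\rm bad}\sum_\eta\beta\,\Theta\,e(-n\alpha).$$
We apply (D4) to each term.

The first term is bounded by Proposition 6. For the second, (8) and Lemma 5(b) give $\sum_\eta(1-\beta)|\Theta|\lesssim\Phi$ on the good pairs, so Lemma 4 applies.

In the third term, $\Theta\ne0$ forces $q(\eta)\mid2\delta(R)$. Each denominator contributes at most one $\eta$ with $\beta\neq0$. Hence $\sum_\eta\beta|\Theta|\lesssim\tau(2\delta(R))H^{-s}$, and Lemma 5(c) applies. $\square$

## 6. The main terms

Let $\varphi_{n,A}$ be the Schwartz function on $\mathbb R^{dk}$ with Fourier transform $\psi_A(vJ)\mathfrak J_n(v)$. Put
$$\nu_{n,b}(Y)=\sum_{\eta\in b^{-1}\mathbb Z^{dk}/\mathbb Z^{dk}}\mathfrak S_n(\eta)\,e(-\eta\cdot Y).$$
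Poisson summation and Möbius inversion give
$$|M_n^{q,A}(Y)|\le|\varphi_{n,A}(Y)|\sum_{b\mid q}|\nu_{n,b}(Y)|.\tag{17}$$

**Lemma 8.** $\mathbb E_Y\sup_n|\nu_{n,b}(Y)|\lesssim b$.

*Proof.* By orthogonality,
$$\nu_{n,b}(Y)=\sum_{R\in\mathcal R}\mathbb E_Z\,e\Big(\tfrac12\operatorname{tr}\big(R\,[(Y+bZ)^t(Y+bZ)-nT]\big)\Big).$$
Let $\mathcal R[b]=\{R\in\mathcal R:bR=0\}$. Translating $R$ by $R_0\in\mathcal R[b]$ multiplies the summand by $e(\frac12\operatorname{tr}(R_0(Y^tY-nT)))$. Let $g_n(Y)$ be the sum of these factors over $R_0\in\mathcal R[b]$. It is a complete character sum, so it is nonnegative. It depends only on $n$ and $Y$ modulo $b$.

The cosets of $\mathcal R[b]$ are indexed by $Q=bR\in\mathcal R$, and the summand has modulus $|G(bQ,YQ)|$. By (8),
$$|\nu_{n,b}(Y)|\le g_n(Y)\sum_{Q\in\mathcal R}\delta(bQ)^{-s}\,\mathbf 1[Y_1,\dots,Y_d\in V_Q],\tag{18}$$
where $V_Q=\{y\in\mathbb Z^k:2Qy\in\Lambda_{bQ}\}$. The map $y\mapsto Qy$ sends $\mathbb Z^k$ onto $\Lambda_Q/\Lambda_{bQ}$. So the index $v$ of $V_Q$ satisfies $v\ge2^{-k}\delta(Q)/\delta(bQ)$.

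Write $V_Q=U\mathbb Z^k$. The endomorphism $R\mapsto U^tRU$ of $\mathcal R$ has a kernel of order $|\det U|^{k+1}=v^{k+1}$. Therefore
$$\mathbb E_Y\,g_n(Y)\,\mathbf 1[Y_1,\dots,Y_d\in V_Q]\le v^{-d}\sum_{R_0\in\mathcal R}|G(U^tR_0U,0)|\le v^{k+1-d}\sum_{R\in\mathcal R}\delta(R)^{-s}\lesssim v^{-s}.$$
The right side of (18) thus has mean $\lesssim\sum_Q\delta(Q)^{-s}\lesssim1$. Summing over $n$ modulo $b$ proves the lemma. $\square$

**Lemma 9.** *Let $\nu\ge0$ be $q$-periodic on $\mathbb Z^{dk}$, and let $1<p<\infty$. Then*
$$\mathbf M_p\big(\nu\,|\varphi_{n,A}|:\ n\text{ with }qA\le c_0P\big)\lesssim A\,\mathbb E\nu.$$

*Proof.* Let $\Psi_\lambda(Y)=\lambda^{-dk}(1+|Y|/\lambda)^{-dk-1}$. This function changes by a bounded factor under translations of size $O(\lambda)$. By (15),
$$|\varphi_{n,A}(Y)|\lesssim\int\Psi_{P/A}(Y-\sqrt n\,y)\,d\mu_T(y)\lesssim A\,\Gamma_P(Y),$$
where
$$\Gamma_P(Y)=\int\frac1P\int_0^{2P}\Psi_{P/A}(Y-ty)\,dt\,d\mu_T(y).$$

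We use the method of rotations. On $\mathbb R^{dk}$, the function $\sup_P\Gamma_P*|F|$ is dominated by the $\mu_T$-average of one-dimensional maximal operators in the directions $y$, applied to the Hardy–Littlewood maximal function of $F$. So $F\mapsto\sup_P\Gamma_P*|F|$ is bounded on $L^p(\mathbb R^{dk})$, uniformly in $A$.

Since $q\le P/A$, the function $\Gamma_P$ changes by a bounded factor under translations of size $O(q)$. Restrict $f$ to a coset of $q\mathbb Z^{dk}$ and extend it to be constant on cubes of side $q$. Applying the continuous bound on each coset gives, for every residue class $Y_0$,
$$\mathbf M_p\big(q^{dk}\,\mathbf 1_{Y_0+q\mathbb Z^{dk}}\,\Gamma_P:\ P\text{ with }qA\le c_0P\big)\lesssim1.$$
Now sum over $Y_0$ with the weights $q^{-dk}\nu(Y_0)$. $\square$

**Proposition 10.** *With suprema over all $n\ge1$, and for $1<p<\infty$,*
$$\mathbf M_p(M_n^{q,A})\lesssim(qA)^{1+\varepsilon},\qquad\mathbf M_2(M_n^{q,A})\lesssim(qA)^{1-s+\varepsilon}.$$

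*Proof.* The first bound follows from (17) and Lemmas 8 and 9.

For the second, suppose first that $A\ge2$. For a fixed $P$, the bound for the supremum over $n\in\mathcal N_P$ follows from (8), (11), (D2) and (D4). The multipliers at this scale are supported where $\operatorname{dist}(\xi,q^{-1}\mathbb Z^{dk})\asymp A/P$. These sets have bounded overlap as $P$ varies. Summing the squares of the bounds over $P$ and using Plancherel's theorem gives the claim.

For $A=1$ we factor the multiplier, as in [MSW]:
$$M_n^{q,1}=\big(q^{dk}\,\mathbf 1_{q\mathbb Z^{dk}}\,\varphi_{n,1}\big)*U_n,\qquad\widehat U_n(\xi)=\sum_{q(\eta)=q}\mathfrak S_n(\eta)\,\psi(8q(\xi-\eta)).$$
This holds whenever $q\le c_0P$. The cutoffs in $\widehat U_n$ have disjoint supports and do not depend on $n$. So (8), (10) and (D4), applied on $\mathcal R$, give $\mathbf M_2(U_n)\lesssim q^{1-s+\varepsilon}$. Now apply Lemma 9, with $\nu=q^{dk}\mathbf 1_{q\mathbb Z^{dk}}$, to the function $\sup_n|U_n*f|$. $\square$

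## 7. Proof of Theorem 1

Let $1<p\le2$, with conjugate exponent $p'$. In Proposition 10, interpolate between $\ell^2$ and an exponent close to $1$. This gives $\mathbf M_p(M_n^{q,A})\lesssim(qA)^{1-d/p'+\varepsilon}$, which is summable in $(q,A)$ when $d/p'>2$. Hence
$$\sum_{q,A}\mathbf M_p(M_n^{q,A})<\infty\qquad\text{for }\frac d{d-2}<p\le2.\tag{19}$$

For every $p_1>1$, the triangle inequality and Proposition 10 give
$$\mathbf M_{p_1}(E_n:n\in\mathcal N_P)\lesssim\sum_{n\in\mathcal N_P}\|K_n\|_1+\sum_{qA\le c_0P}(qA)^{1+\varepsilon}\lesssim P^{2+\varepsilon}.$$
Take $p_1$ close to $1$ and interpolate with Proposition 7 to get
$$\mathbf M_p(E_n:n\in\mathcal N_P)\lesssim P^{2-2(2+\kappa)/p'+\varepsilon}.$$
This is summable in $P$ when $p'<2+\kappa$, that is, when $p>p_0$. Together with (19), it proves boundedness for $p_0<p\le2$. Interpolation with the trivial $\ell^\infty$ bound covers $p>2$.

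For the converse, and for later use, define the marginal of a kernel $F\in\ell^1(\mathbb Z^{dk})$ by $F^\flat(y)=\sum_{Y:\,y_1=y}F(Y)$. Then
$$\mathbf M_p(F_n^\flat)\le\mathbf M_p(F_n).\tag{20}$$
To see this, reduce by approximation to finitely many finitely supported kernels. Then test on $f(y_1)\mathbf 1[|y_2|,\dots,|y_k|\le L]$ and let $L\to\infty$.

The kernels $K_n^\flat$ are supported on the disjoint spheres $|y|^2=nt_{11}$, each of which has $O(n^{s-1})$ lattice points. For large $n$ they have mass $\asymp1$. Testing on the unit mass at the origin and using Hölder's inequality, we get
$$\mathbf M_p(K_n^\flat)^p\ge\sum_n\|K_n^\flat\|_p^p\gtrsim\sum_{n\text{ large}}n^{-(p-1)(s-1)}.$$
The series diverges for $p\le d/(d-2)$, recovering the obstruction noted in [CLM]. By (20), $\mathcal B_*$ is unbounded in this range. $\square$

## 8. Proof of Theorem 2

The case $r=\infty$ is trivial. Let $\mathcal A_*^{(j)}f$ denote $\mathcal A_*$ with $f$ in the $j$-th position and $1$ in the others. By enlarging the $p_j$, we may assume that $\sum_j1/p_j=1/r$. Factors with $p_j=\infty$ can be bounded by their sup norms. For the remaining factors, Hölder's inequality on $S_n$ gives
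$$\mathcal A_*(f_1,\dots,f_k)\le\prod_j\big(\mathcal A_*^{(j)}|f_j|^{p_j/r}\big)^{r/p_j}.$$
By Hölder's inequality on $\mathbb Z^d$, it suffices to bound each $\mathcal A_*^{(j)}$ on $\ell^r$. After relabelling the vertices, this means showing that $\mathbf M_r(K_n^\flat)<\infty$.

For $r>p_0$ this follows from Theorem 1 and (20). It remains to treat $k=2$, $d=7$ and $7/5<r\le2$.

**Lemma 11.** *Let $k=2$ and $d=7$. Let $y\in\mathbb Z^7$ satisfy $|y|^2=nt_{11}$, and let $g$ be the greatest common divisor of its coordinates. Then*
$$\#\{y_2:(y,y_2)\in S_n\}\lesssim gP^{3+\varepsilon}.$$

*Proof.* Put $m=nt_{22}$ and $F(\xi)=\sum_{|x|^2=m}e(\xi\cdot x)$. By orthogonality, the count is at most $\int_0^1|F(zy)|\,dz$.

We use Magyar's Kloosterman refinement for the sphere ([M1], Lemma 1 and the accompanying bound for the complete sums). In dimension $7$ it gives
$$F(\xi)=c\,m^{5/2}\sum_{q\le\sqrt m}\sum_{l\in\mathbb Z^7}\mathrm{Kl}(q,l,m)\,\phi(q\xi-l)\,\widehat{d\sigma}\big(\sqrt m(\xi-l/q)\big)+O(m^{3/2+\varepsilon}),$$
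uniformly in $\xi$. Here $\phi$ is a fixed compactly supported cutoff. The measure $d\sigma$ is surface measure on the unit sphere, so $|\widehat{d\sigma}(\zeta)|\lesssim(1+|\zeta|)^{-3}$. The complete sums satisfy
$$|\mathrm{Kl}(q,l,m)|\lesssim q^{-3+\varepsilon}\gamma(q),\qquad\text{where }\gamma(2^aq')=2^a(q',m)^{1/2}\text{ for odd }q'.$$
Consequently
$$|F(\xi)|\lesssim P^{3+\varepsilon}+P^{5+\varepsilon}\sum_{q\le\sqrt m}q^{-3}\gamma(q)\,\big(1+P\|q\xi\|/q\big)^{-3}.\tag{21}$$

Write $y=gv$ with $v$ primitive, and let $V=\max_i|v_i|\asymp P/g$. We claim that
$$\big|\{z\in\mathbb T:\|zv\|\le t\}\big|\lesssim t/V+t^2.\tag{22}$$
We may assume that $t$ is small. Any such $z$ lies within $t/V$ of a fraction $j/V$ with $\|jv/V\|\le2t$. The points $jv/V$ form a subgroup of $\mathbb T^7$ of order $V$. Let $\mathcal E$ be the set of its elements of norm at most $2t$.

If $\mathcal E$ has a nonzero element, then the multiples of that element include $\gtrsim1/t$ points at mutual distances greater than $4t$. The translates of $\mathcal E$ by these points are disjoint subsets of the subgroup. So in all cases $|\mathcal E|\lesssim1+tV$, which proves (22).

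For $t\ge1/P$, the right side of (22) is $O(gt^2)$. Multiplication by $qg$ preserves Lebesgue measure on $\mathbb T$, so a dyadic decomposition gives
$$\int_0^1\big(1+P\|qzy\|/q\big)^{-3}\,dz\lesssim g\,(q/P)^2.$$
Insert this into (21), and use $\sum_{q\le\sqrt m}\gamma(q)/q\lesssim\tau(m)\log^2(2m)$. $\square$

For $k=2$ and $d=7$ we have $K_n\asymp P^{-8}\mathbf 1_{S_n}$. Lemma 11 therefore gives
$$K_n^\flat(y)\lesssim P^\varepsilon\sum_{g\ge1}g^{-4}\cdot(P/g)^{-5}\,\mathbf 1\big[y\in g\mathbb Z^7,\ |y/g|^2=nt_{11}/g^2\big].$$
The factor following $g^{-4}$ is at most a constant times a normalized spherical measure on $g\mathbb Z^7$. Applying [MSW] on each coset of $g\mathbb Z^7$ and summing over $g$, we obtain
$$\mathbf M_p(K_n^\flat:n\in\mathcal N_P)\lesssim P^\varepsilon\qquad(7/5<p\le2).$$

By (19) and (20), the same bound holds for $E_n^\flat$. Since $\kappa=1$ here, Proposition 7 and (20) also give $\mathbf M_2(E_n^\flat:n\in\mathcal N_P)\lesssim P^{-1+\varepsilon}$. Interpolate between some $p\in(7/5,r)$ and $2$, with $\varepsilon$ small. This gives
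$$\mathbf M_r(E_n^\flat:n\in\mathcal N_P)\lesssim P^{-c}$$
for some $c=c(r)>0$. Summing over $P$, and adding the main terms by (19) and (20), we conclude that $\mathbf M_r(K_n^\flat)<\infty$. $\square$
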